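\documentclass[10pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}
\usepackage[T1]{fontenc}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{problem}[thm]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}

\newcommand{\eps}{\varepsilon}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\od}{\overline{\delta}}

\begin{document}

\title[Linearization of weakly sequentially continuous embeddings.]{Linearization and asymptotic convexity under weakly sequentially continuous embeddings.}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Suppose that a Banach space $X$ coarsely or uniformly embeds into a Banach space $Y$ by a weakly sequentially continuous map. Braga proved that the modulus of asymptotic uniform convexity $\od_Y$ then gives a lower bound for the sums $e_1+\ldots+e_k$ in the weakly null spreading models of $X$. We show that, if $Y$ has the point of continuity property, every normalized weakly null sequence in $X$ has a subsequence which dominates a normalized weakly null sequence in $Y$. For arbitrary $X$ and $Y$, we obtain Braga's estimate for all coefficients, along an infinite branch of any normalized weakly null tree. If $X$ is reflexive, it has an equivalent norm with modulus at least $\od_Y(ct)$. Two examples show that the point of continuity property and reflexivity cannot be dropped.
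\end{abstract}

\maketitle

\section{Introduction.}\label{SecIntro}

Let $X$ and $Y$ be real infinite dimensional Banach spaces. To a map $f:X\to Y$ one associates the moduli
\[\omega_f(t)=\sup_{\|x-y\|\leq t}\|f(x)-f(y)\|\ \ \text{and}\ \ \rho_f(t)=\inf_{\|x-y\|\geq t}\|f(x)-f(y)\|.\]
The map is \emph{coarse} if $\omega_f$ is finite, and a \emph{coarse embedding} if moreover $\rho_f(t)\to\infty$ as $t\to\infty$. It is a \emph{uniform embedding} if it is uniformly continuous and $\rho_f>0$ on $(0,\infty)$, and a \emph{strong embedding} if it is an embedding of both kinds. Embeddings of either kind are coarse and satisfy
\begin{equation}
\exists \beta>\alpha>0\ \ \text{such that}\ \ \inf_{\|x-y\|\in[\alpha,\beta]}\|f(x)-f(y)\|>0.\tag{$\ast$}
\end{equation}
For short, we call $f$ \emph{admissible} if it is coarse, weakly sequentially continuous, and satisfies Property $(*)$.

These maps were introduced by Braga in \cite{Braga1}, who related them to the \emph{modulus of asymptotic uniform convexity}
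\[\od_Y(t)=\inf_{y\in\partial B_Y}\sup_{E\in \mathrm{cof}(Y)}\inf_{u\in\partial B_E}\|y+tu\|-1.\]
The space $Y$ is \emph{AUC} if $\od_Y(t)>0$ for all $t>0$, and \emph{$p$-AUC} if $\od_Y(t)\geq Kt^p$ on $[0,1]$ for some $K>0$. It is \emph{AUCable} (resp. \emph{$p$-AUCable}) if this holds for an equivalent norm. For a finitely supported scalar sequence, set
\[\|(a_j)_j\|_{\od_Y}=\inf\Big\{\lambda>0\mid \sum_j\od_Y(|a_j|/\lambda)\leq 1\Big\}.\]
The main result of \cite{Braga1} (Theorem 1.3 there) reads as follows.

\begin{thm}[\textbf{B. M. Braga, 2017}]\label{ThmBraga}
Suppose there is an admissible map $X\to Y$. Then, for some $c>0$, every spreading model $(e_n)_n$ of a normalized weakly null sequence in $X$ satisfies
\[c\|(\underbrace{1,\ldots,1}_{k})\|_{\od_Y}\leq\|e_1+\ldots+e_k\|,\ \ \text{for all}\ \ k\in\N.\]
\end{thm}

Kalton had proved the same inequality for coarse Lipschitz embeddings, with no continuity assumption (see \cite{Kalton}, Theorem 7.4, and \cite{BaudierLancien}, Section 12.1). On the smooth side, Braga later showed that, for domains with separable dual, weakly sequentially continuous coarse Lipschitz embeddings preserve asymptotic uniform smoothness up to renorming, with an arbitrarily small loss in the power type (see \cite{Braga2}).

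Theorem \ref{ThmBraga} involves only equal coefficients and only spreading models, and it sees $Y$ only through its modulus. The two strongest conclusions one could hope for are the following.

\begin{problem}\label{Prob}
Suppose there is an admissible map $X\to Y$.
\begin{enumerate}[(i)]
\item Does every normalized weakly null sequence in $X$ have a subsequence which dominates a normalized weakly null sequence in $Y$?
\item Does $X$ have an equivalent norm whose modulus of asymptotic uniform convexity is, up to a constant, at least that of $Y$?
\end{enumerate}
\end{problem}

We answer both questions. Recall that $Y$ has the \emph{point of continuity property} (\emph{PCP} for short) if each nonempty bounded subset of $Y$ has nonempty relatively weakly open subsets of arbitrarily small diameter. Spaces with the Radon-Nikod\'ym property, such as reflexive spaces and separable duals, have the PCP. So do AUC spaces (see \cite{JLPS}). Our main result replaces an admissible map into such a space by linear operators. Trees are defined in Subsection \ref{SubsecTrees}.

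\begin{thm}\label{ThmLin}
Suppose there is an admissible map $X\to Y$ and that $Y$ has the PCP. There exists $C>0$ so that every normalized weakly null sequence in $X$ has a subsequence $(v_j)_j$ for which there is a linear operator
\[T:\overline{\mathrm{span}}\{v_j\mid j\in\N\}\to Y\ \ \text{with}\ \ \|T\|\leq C\ \ \text{and}\ \ \inf_j\|Tv_j\|\geq 1.\]
More generally, every normalized weakly null tree in $X$ has a full subtree whose vectors $(v_j)_j$ have this property.
\end{thm}

One cannot ask for $T$ to be an isomorphism, since there are admissible maps $\ell_p\to\ell_q$ for $p<q$ (see \cite{Braga1}, Theorem 1.8). Weak sequential continuity is needed even for coarse Lipschitz embeddings, since $c_0$ coarse Lipschitz embeds into a separable dual (see \cite{Sari}).

A space has the \emph{$p$-co-Banach-Saks property} if the spreading models of its normalized weakly null sequences satisfy $\|e_1+\ldots+e_k\|\geq ck^{1/p}$ for a fixed $c>0$.

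\begin{cor}\label{CorSpread}
In the setting of Theorem \ref{ThmLin}, let $(e_n)_n$ be a spreading model of a normalized weakly null sequence in $X$. There is a spreading model $(d_n)_n$ of a normalized weakly null sequence in $Y$ so that
\[\Big\|\sum_{j=1}^ka_jd_j\Big\|\leq C\Big\|\sum_{j=1}^ka_je_j\Big\|,\ \ \text{for all}\ \ k\in\N\ \ \text{and}\ \ a_1,\ldots,a_k\in\R.\]
In particular, the $p$-co-Banach-Saks property passes from $Y$ to $X$.
\end{cor}

The next result has exactly the hypotheses of Theorem \ref{ThmBraga}.

\begin{thm}\label{ThmTree}
Suppose there is an admissible map $X\to Y$. There exists $c>0$ so that every normalized weakly null tree (resp. sequence) in $X$ has a branch (resp. subsequence) $(v_j)_j$ with
\[c\|(a_j)_{j=1}^k\|_{\od_Y}\leq\Big\|\sum_{j=1}^ka_jv_j\Big\|,\ \ \text{for all}\ \ k\in\N\ \ \text{and}\ \ a_1,\ldots,a_k\in\R.\]
\end{thm}

This is a strictly stronger obstruction. For $1<p<\infty$, the $p$-convexified Tsirelson space has the $p$-co-Banach-Saks property, so Theorem \ref{ThmBraga} does not rule out admissible maps from it into $p$-AUC spaces. Theorem \ref{ThmTree} does: the basis of this space is weakly null and dominated by that of $\ell_p$, and the space contains no copy of $\ell_p$ (see \cite{FigielJohnson}).

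For reflexive domains, the modulus itself is inherited.

\begin{thm}\label{ThmRenorm}
Suppose there is an admissible map $X\to Y$ and that $X$ is reflexive. There exist $c>0$ and an equivalent norm $|\cdot|$ on $X$ so that
\[\od_{(X,|\cdot|)}(t)\geq\od_Y(ct),\ \ \text{for all}\ \ t\in[0,1].\]
\end{thm}

As linear isomorphisms are admissible, we get a characterization with no loss in the exponent.

\begin{cor}
Let $p\in(1,\infty)$. A reflexive Banach space has an admissible map into an AUC (resp. $p$-AUC) space if and only if it is AUCable (resp. $p$-AUCable).
\end{cor}

In full generality, both parts of Problem \ref{Prob} have a negative answer, even for strong embeddings. So the additional hypotheses of Theorems \ref{ThmLin} and \ref{ThmRenorm} cannot be dropped.

\begin{thm}\label{ThmEx1}
There are a subspace $Y$ of $L_1$ and a weakly sequentially continuous strong embedding $\ell_2\to Y$ so that every bounded linear operator $\ell_2\to Y$ is compact.
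\end{thm}

\begin{thm}\label{ThmEx2}
There is a Banach space with separable dual which is not AUCable, but which strongly embeds into a $16$-AUC space by a weakly sequentially continuous map.
\end{thm}

Since the dual is separable, the embedding in Theorem \ref{ThmEx2} is weakly continuous on bounded sets. The failure is therefore not caused by a shortage of weakly convergent sequences.

Section \ref{SecBack} fixes notation. Theorem \ref{ThmLin} is proved in Section \ref{SecLin}, and Theorems \ref{ThmTree} and \ref{ThmRenorm} in Section \ref{SecRestr}. The two examples are built in Section \ref{SecEx}. These three sections are independent of each other.

\section{Background.}\label{SecBack}

We write $B_X$ and $\partial B_X$ for the closed unit ball and the unit sphere of $X$, and $\mathrm{cof}(X)$ for the set of its closed finite codimensional subspaces. A sequence $(v_j)_j$ \emph{dominates} $(y_j)_j$ if, for some $C$, we have $\|\sum a_jy_j\|\leq C\|\sum a_jv_j\|$ for all finitely supported $(a_j)_j$. The notation $A\approx B$ means that each quantity is at most a universal constant times the other.

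\subsection{The modulus of asymptotic uniform convexity.}
The function $\od_Y$ is nonnegative and $1$-Lipschitz, it vanishes at $0$, and $\od_Y(t)/t$ is nondecreasing. Hence $\tilde\delta_Y(t)=\int_0^t\od_Y(s)s^{-1}ds$ is convex and
\[\od_Y(t/2)\leq\tilde\delta_Y(t)\leq\od_Y(t)\]
(see \cite{Braga1}, Section 2). Suppose that $y_n\to y$ weakly and $\liminf_n\|y_n-y\|\geq t$. If $y\neq0$, the definition gives $\liminf_n\|y_n\|\geq\|y\|+\|y\|\od_Y(t/\|y\|)$. Therefore
\begin{equation}\label{EqAUC}
\liminf_n\|y_n\|\geq\|y\|+\od_Y(t),\ \ \text{provided that}\ \ \|y\|\leq1.
\end{equation}
This also holds for $y=0$, as $\od_Y(t)\leq t$.

\subsection{Trees and spreading models.}\label{SubsecTrees}
We identify finite subsets of $\N$ with increasing tuples $\bar n=(n_1,\ldots,n_k)$. A family $(x_{\bar n})_{\bar n\neq\emptyset}$ in $\partial B_X$ is a \emph{normalized weakly null tree} if $x_{(\bar n,m)}\to0$ weakly as $m\to\infty$, for every $\bar n$, including $\bar n=\emptyset$. Its \emph{branches} are the sequences $(x_{(n_1,\ldots,n_j)})_{j}$ with $n_1<n_2<\ldots$. A \emph{full subtree} is given by a set of tuples which contains $\emptyset$, is closed under initial segments, and contains infinitely many immediate successors of each of its elements.

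A normalized weakly null sequence $(x_n)_n$ defines the tree $x_{\bar n}=x_{\max\bar n}$. Its branches are subsequences of $(x_n)_n$, and so is the first level of any full subtree. Hence it suffices to prove Theorems \ref{ThmLin} and \ref{ThmTree} for trees.

We will select vectors $v_1,v_2,\ldots$ one at a time, each from some normalized weakly null sequence. By Mazur's argument, all but finitely many candidates for $v_j$ satisfy
\begin{equation}\label{EqMazur}
\|v\|\leq 2^{2^{-j}}\|v+av_j\|,\ \ \text{for all}\ \ v\in\mathrm{span}\{v_i\mid i<j\}\ \ \text{and}\ \ a\in\R.
\end{equation}
If \eqref{EqMazur} holds for all $j$, then $(v_j)_j$ is $2$-basic, and so $\max_j|a_j|\leq4\|\sum_ja_jv_j\|$.

A sequence $(x_n)_n$ has \emph{spreading model} $(e_n)_n$ if $\|\sum_{j\leq k}a_jx_{n_j}\|\to\|\sum_{j\leq k}a_je_j\|$ as $n_1<\ldots<n_k$ tend to infinity, for all $k$ and all scalars. Every normalized weakly null sequence has a subsequence with a spreading model.

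\section{Linearization of weakly sequentially continuous maps.}\label{SecLin}

We first use the PCP to make $f$ almost a sum of functions of one variable, and then we average. A related decomposition of maps from $k$-tuples into separable duals is given in \cite{JKS}, Theorem 7, where the $j$-th summand depends on the first $j$ indices. By moving the base point, we remove the dependence on the earlier variables.

\begin{lemma}\label{LemAdd}
Let $f:X\to Y$ be coarse and weakly sequentially continuous, and let $Y$ have the PCP. Set $M=\omega_f(2)+2$. Every normalized weakly null tree in $X$ has a full subtree whose vectors can be listed as a $2$-basic sequence $(v_j)_j$ with the following property. There are points $z_j\in X$ and step functions $g_j:[-1,2]\to Y$ so that
\begin{enumerate}[(i)]
\item $g_j(1)-g_j(0)=f(z_j+v_j)-f(z_j)$, for all $j\in\N$, and
\item for all $k\in\N$ and all $s_1,t_1,\ldots,s_k,t_k\in[-1,2]$,
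\[\Big\|\sum_{j=1}^k(t_j-s_j)v_j\Big\|\leq1\ \ \text{implies}\ \ \Big\|\sum_{j=1}^k\big(g_j(t_j)-g_j(s_j)\big)\Big\|\leq M.\]
\end{enumerate}
\end{lemma}

\begin{proof}
Call $U\subset X$ \emph{s-open} if every sequence converging weakly to a point of $U$ is eventually in $U$. Translates and finite intersections of s-open sets are s-open.

For $x\in X$, the map $D_x(z)=f(z+x)-f(z)$ is bounded and weakly sequentially continuous on $X$. Let $U$ be nonempty and s-open, and let $\eps>0$. The PCP gives a weakly open $V\subset Y$ so that $V\cap D_x(U)$ is nonempty and has diameter at most $\eps$. Then $U\cap D_x^{-1}(V)$ is a nonempty s-open set on which $D_x$ oscillates by at most $\eps$. Repeating this, we can treat finitely many vectors $x$ at once.

Let $G_j=2^{-j}\Z\cap[-1,2]$. Fix integers $0\leq\pi(j)<j$, $j\in\N$, so that $\pi$ takes each value in $\N\cup\{0\}$ infinitely often. Starting from $\bar n_0=\emptyset$ and $U_0=X$, we choose a new immediate successor $\bar n_j$ of $\bar n_{\pi(j)}$ and a nonempty s-open set $U_j$ so that $v_j=x_{\bar n_j}$ satisfies \eqref{EqMazur} and
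\begin{equation}\label{EqU}
U_j+tv_j\subset U_{j-1}\ \ \text{and}\ \ \mathrm{diam}\, D_{tv_j}(U_j)\leq2^{-j},\ \ \text{for all}\ \ t\in G_j.
\end{equation}
To do so, pick $z\in U_{j-1}$. The candidates for $v_j$ form a weakly null sequence, so all but finitely many of them satisfy \eqref{EqMazur} and $z+tv_j\in U_{j-1}$ for all $t\in G_j$. For such a choice, $\bigcap_{t\in G_j}(U_{j-1}-tv_j)$ is s-open and contains $z$, and the previous paragraph provides $U_j$ inside it. The tuples $\bar n_j$ form a full subtree.

Pick $z_j\in U_j$ and let $g_j(t)=D_{tv_j}(z_j)$, for $t\in G_j$. Then (i) holds. Given $t_j\in G_j$ for $j\leq k$, let $w_j=z_k+\sum_{i=j+1}^kt_iv_i$. By \eqref{EqU} and downward induction, $w_j\in U_j$ for all $j\leq k$. As $f(w_{j-1})-f(w_j)=D_{t_jv_j}(w_j)$, summing over $j$ gives
\begin{equation}\label{EqAdd}
\Big\|f\Big(z_k+\sum_{j=1}^kt_jv_j\Big)-f(z_k)-\sum_{j=1}^kg_j(t_j)\Big\|\leq\sum_{j=1}^k2^{-j}\leq1.
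\end{equation}
Extend $g_j$ to $[-1,2]$ by rounding the argument down to $G_j$. Rounding changes $t_j-s_j$ by at most $2^{-j}$, so it changes $\sum_j(t_j-s_j)v_j$ by at most $1$ in norm. Now (ii) follows from two applications of \eqref{EqAdd}.
\end{proof}

For Lipschitz maps, one can obtain a linear operator by integrating partial derivatives over a cube, as Godefroy and Kalton do in \cite{GK}. Our functions have no regularity at small scales, so we use an identity for finite differences instead.

\begin{lemma}\label{LemAve}
Let $(v_j)_j$ be a normalized $2$-basic sequence, and let the step functions $g_j$ satisfy Lemma \ref{LemAdd}(ii). Then, for all $k\in\N$ and $a_1,\ldots,a_k\in\R$,
\[\Big\|\sum_{j=1}^ka_j\big(g_j(1)-g_j(0)\big)\Big\|\leq12M\Big\|\sum_{j=1}^ka_jv_j\Big\|.\]
\end{lemma}

\begin{proof}
We may assume that $\|\sum_ja_jv_j\|=1/4$, so $|a_j|\leq1$ for all $j$. For $s\in[0,1]$, let
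\[p_j(s)=g_j(sa_j)-g_j(0)\ \ \text{and}\ \ q_j(s)=g_j(1+sa_j)-g_j(1).\]
A change of variables gives
\[\int_0^1\big(g_j(s+a_j)-g_j(s)\big)ds=\int_1^{1+a_j}g_j-\int_0^{a_j}g_j=a_j\int_0^1\big(g_j(1+sa_j)-g_j(sa_j)\big)ds.\]
Equivalently,
\begin{equation}\label{EqId}
a_j\big(g_j(1)-g_j(0)\big)=\int_0^1\Big(g_j(s+a_j)-g_j(s)+a_j\big(p_j(s)-q_j(s)\big)\Big)ds.
\end{equation}
Fix $s$. By hypothesis, $\|\sum_j(g_j(s+a_j)-g_j(s))\|\leq M$. Both $p_j(s)$ and $q_j(s)$ are increments of $g_j$ over a step $sa_j$. Hence, for every $A\subset\{1,\ldots,k\}$,
\[\Big\|\sum_{j\in A}p_j(s)+\sum_{j\notin A}q_j(s)\Big\|\leq M.\]
Subtracting the sums which correspond to $A$ and to its complement, we obtain $\|\sum_j\pm(p_j(s)-q_j(s))\|\leq2M$ for all choices of signs. By convexity, $\|\sum_ja_j(p_j(s)-q_j(s))\|\leq2M$. So the sum of \eqref{EqId} over $j$ has norm at most $3M$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmLin}]
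Let $f$ be admissible. Replacing it by $\lambda f(\alpha\,\cdot)$, we can assume that $\|f(x)-f(y)\|\geq1$ whenever $\|x-y\|=1$. Apply Lemma \ref{LemAdd} and set $Tv_j=g_j(1)-g_j(0)$. Then $\|Tv_j\|\geq1$ by (i), and $\|T\|\leq12M$ by Lemma \ref{LemAve}.
\end{proof}

Notice that Property $(*)$ was used here for the single distance $\alpha$.

\begin{proof}[Proof of Corollary \ref{CorSpread}]
Apply Theorem \ref{ThmLin} to a sequence which generates $(e_n)_n$. The sequence $(Tv_j)_j$ is weakly null. After passing to a subsequence, $\|Tv_j\|\to\lambda\geq1$ and $(Tv_j/\|Tv_j\|)_j$ has a spreading model $(d_n)_n$. Taking limits, we get $\lambda\|\sum_ja_jd_j\|\leq C\|\sum_ja_je_j\|$.
\end{proof}

\section{Restrictions given by asymptotic uniform convexity.}\label{SecRestr}

Theorems \ref{ThmTree} and \ref{ThmRenorm} both come from the next lemma. Taking a supremum of increments over all base points is in the spirit of the renormings of \cite{GKL}.

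\begin{lemma}\label{LemPhi}
Suppose there is an admissible map $X\to Y$. There are $c\in(0,1]$ and an even function $\Phi:B_X\to[0,1]$, with $\Phi(0)=0$, so that
\[\liminf_n\Phi(x_n)\geq\Phi(x)+\od_Y(ct)\]
whenever $x_n\to x$ weakly in $B_X$ and $\liminf_n\|x_n-x\|\geq t$.
\end{lemma}

\begin{proof}
Let $f$ be admissible. Rescaling its argument and its values, we can assume that $\beta-\alpha\geq2$ and $\omega_f(1)\leq1$. Let $b$ be the infimum in $(*)$, let $c=\min\{1,b/(2\beta)\}$, and define
\[\Phi(x)=\sup_{z\in X}\|f(z+x)-f(z)\|,\ \ \text{for}\ \ x\in B_X.\]
This function is even, takes values in $[0,1]$ and vanishes at $0$. It is weakly sequentially lower semicontinuous, being a supremum of such functions. This settles the case $t=0$.

Let $t>0$ and $u_n=x_n-x$. Passing to a subsequence, assume that $\|u_n\|\geq t/2$ for all $n$ and that $\Phi(x_n)$ converges to the original lower limit $\ell$. We know that $\Phi(x)\leq\ell$. As $\|u_n\|\leq2$, there are integers $m_n\leq2\beta/t$ with $m_n\|u_n\|\in[\alpha,\beta]$.

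Fix $z\in X$. We have $\|f(z+x+m_nu_n)-f(z+x)\|\geq b$. By the triangle inequality, there is an integer $0\leq j_n<m_n$ so that $z_n=z+j_nu_n$ satisfies
\[\|f(z_n+x_n)-f(z_n+x)\|\geq b/m_n\geq2c\|u_n\|.\]
Since $(j_n)_n$ is bounded, $z_n\to z$ weakly. Hence both
\[y_n'=f(z_n+x_n)-f(z_n)\ \ \text{and}\ \ y_n''=f(z_n+x)-f(z_n)\]
converge weakly to $y=f(z+x)-f(z)$, while $\|y_n'-y_n''\|\geq2c\|u_n\|$. Let $y_n$ be whichever of $y_n'$ and $y_n''$ is farther from $y$. Then $y_n\to y$ weakly and $\liminf_n\|y_n-y\|\geq ct$. Moreover, $\|y_n\|\leq\max\{\Phi(x_n),\Phi(x)\}\to\ell$. By \eqref{EqAUC},
\[\ell\geq\|f(z+x)-f(z)\|+\od_Y(ct).\]
Taking the supremum over $z$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmTree}]
Let $c$ and $\Phi$ be given by Lemma \ref{LemPhi}, and let $G_j=2^{-j-1}\Z\cap[-1,1]$. Choose a branch $(v_j)_j$ inductively so that \eqref{EqMazur} holds and
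\[\Phi(x+av_j)\geq\Phi(x)+\od_Y(c|a|)-2^{-j}\]
whenever $x\in\sum_{i<j}G_iv_i$, $a\in G_j$ and $x,x+av_j\in B_X$. At each step there are finitely many pairs $(x,a)$, and by Lemma \ref{LemPhi} each of them excludes only finitely many candidates for $v_j$.

Suppose $\|\sum_{j\leq k}a_jv_j\|=1/4$. Then $|a_j|\leq1$ and all partial sums have norm at most $1/2$. Round $a_j$ away from zero to $a_j'\in G_j$. The partial sums of $\sum_ja_j'v_j$ lie in $B_X$, so
\[\sum_{j=1}^k\od_Y(c|a_j|)\leq\sum_{j=1}^k\od_Y(c|a_j'|)\leq\Phi\Big(\sum_{j=1}^ka_j'v_j\Big)+1\leq2.\]
As $\od_Y(t/2)\leq\od_Y(t)/2$, this gives $\|(a_j)_j\|_{\od_Y}\leq2/c$. The theorem follows with the constant $c/8$.
\end{proof}

The function $\Phi$ need not be convex. In a reflexive space we can pass to its convex envelope. The argument is a version for functions of the duality between asymptotic convexity and smoothness (see \cite{GKL}).

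\begin{lemma}\label{LemPsi}
In the setting of Lemma \ref{LemPhi}, let $X$ be reflexive and put $\delta(t)=\tilde\delta_Y(ct)$. There is an even convex function $\Psi:B_X\to[0,1]$, with $\Psi(0)=0$, so that
\[\liminf_n\Psi(x_n)\geq\Psi(x)+\delta(t/2)\]
whenever $x_n\to x$ weakly in $B_X$ and $\liminf_n\|x_n-x\|\geq t>0$.
\end{lemma}

\begin{proof}
For $x^*\in X^*$ and $x\in B_X$, let
\[\Phi^*(x^*)=\sup_{w\in B_X}\big(x^*(w)-\Phi(w)\big)\ \ \text{and}\ \ \Psi(x)=\sup_{x^*\in X^*}\big(x^*(x)-\Phi^*(x^*)\big).\]
Then $\Psi$ is even and convex, and $0\leq\Psi\leq\Phi$.

Let $(x_n)_n$, $x$ and $t$ be as in the statement. We can assume that $\Psi(x_n)$ converges, and then pass to subsequences freely. As $\delta$ is convex and nondecreasing, there is $s\geq0$ so that
\[sr-\delta(r)\leq st/2-\delta(t/2),\ \ \text{for all}\ \ r\geq0.\]
Pick $v_n^*\in B_{X^*}$ norming $x_n-x$, and assume that $v_n^*\to v^*$ weakly. The functionals $u_n^*=\frac s2(v_n^*-v^*)$ are weakly null, have norm at most $s$, and satisfy $\liminf_nu_n^*(x_n)\geq st/2$.

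Fix $x^*\in X^*$, and pick $w_n\in B_X$ attaining the supremum in $\Phi^*(x^*+u_n^*)$ up to $1/n$. Assume that $w_n\to w$ weakly and $\|w_n-w\|\to r$. By Lemma \ref{LemPhi},
\[\limsup_n\Phi^*(x^*+u_n^*)\leq x^*(w)+sr-\Phi(w)-\delta(r)\leq\Phi^*(x^*)+st/2-\delta(t/2).\]
Therefore
\[\lim_n\Psi(x_n)\geq\liminf_n\big((x^*+u_n^*)(x_n)-\Phi^*(x^*+u_n^*)\big)\geq x^*(x)-\Phi^*(x^*)+\delta(t/2).\]
It remains to take the supremum over $x^*$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmRenorm}]
Let $\Psi$ be given by Lemma \ref{LemPsi} and set $H(x)=\|x\|+\Psi(x)$. By convexity, $\Psi(x)\leq\|x\|$, and $\Psi$ is continuous on the open unit ball and $2$-Lipschitz on $\frac12B_X$. So $\{x\in B_X\mid H(x)\leq1/2\}$ is the closed unit ball of a norm with $2\|x\|\leq|x|\leq4\|x\|$, and $H(x)=1/2$ if $|x|=1$.

Let $t\in(0,1]$ and $\theta=\od_{(X,|\cdot|)}(t)$. We show that $\theta\geq\od_Y(ct/64)$, and we may assume that $\theta<1$. Let $\lambda\in(1+\theta,2]$. There is $x$ with $|x|=1$ so that the set
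\[\{u\in X\mid |u|=t\ \text{and}\ |x+u|\leq\lambda\}\]
meets every finite codimensional subspace. This set is relatively weakly compact and has $0$ in its weak closure. So, by the Eberlein-\v Smulian theorem, it contains a weakly null sequence $(u_n)_n$. We have $H((x+u_n)/\lambda)\leq1/2$ and $\|u_n/\lambda\|\geq t/8$. By Lemma \ref{LemPsi} and the weak lower semicontinuity of the norm,
\[\frac12\geq H\Big(\frac x\lambda\Big)+\delta\Big(\frac t{16}\Big)\geq\frac12-\frac32(\lambda-1)+\delta\Big(\frac t{16}\Big).\]
Letting $\lambda\to1+\theta$, we conclude that $\theta\geq\frac23\delta(t/16)\geq\delta(t/32)\geq\od_Y(ct/64)$.
\end{proof}

\section{Examples of weakly sequentially continuous strong embeddings.}\label{SecEx}

\subsection{An embedding which cannot be linearized.}
Let $\gamma$ be the standard Gaussian product measure on $\R^\N$, with coordinates $(\xi_n)_n$, and write $L_p=L_p(\gamma)$. For $x\in\ell_2$, let
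\[G(x)=\exp\Big(\sum_nx_n\xi_n-\frac{\|x\|^2}2\Big)\]
be the density of the translate of $\gamma$ by $x$. Standard Gaussian computations give
\begin{equation}\label{EqG}
\|G(x)-G(y)\|_1=2\gamma\big(|\xi_1|\leq\|x-y\|/2\big)\approx\min\{1,\|x-y\|\}
\end{equation}
and $\int G(x)G(y)d\gamma=e^{\langle x,y\rangle}$. By the last formula, if $x_n\to x$ weakly, then $(G(x_n))_n$ is bounded in $L_2$ and converges to $G(x)$ when tested against each $G(y)$. Hence it converges weakly in the closed span of $G(\ell_2)$ in $L_2$. So $G:\ell_2\to L_1$ is weakly sequentially continuous.

For $\rho\in(0,1)$, consider the Ornstein-Uhlenbeck operator
\[P_\rho g(\xi)=\int g\big(\rho\xi+\sqrt{1-\rho^2}\,\xi'\big)d\gamma(\xi').\]
It is a contraction on $L_1$, and $P_\rho G(x)=G(\rho x)$. It multiplies the Hermite polynomials of degree $k$ by $\rho^k$. So it has norm $\rho$ on the mean zero functions of $L_2$, and it is compact on the $L_2$ functions of any fixed finite set of coordinates.

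We also use Maurey's factorization theorem (see \cite{Maurey}). It gives a universal $K$ so that every operator $S:\ell_2\to L_1$ has the form $Sx=v\cdot Rx$, where $\|v\|_2\leq1$ and $R:\ell_2\to L_2$ has norm at most $K\|S\|$.

\begin{lemma}\label{LemOU}
If $S:\ell_2\to L_1$ is a bounded operator and $(x_n)_n$ is weakly null in $B_{\ell_2}$, then $\limsup_n\|P_\rho Sx_n\|_1\leq K\rho\|S\|$.
\end{lemma}

\begin{proof}
Write $Sx_n=vg_n$, where $g_n=Rx_n$ is weakly null in $L_2$. Approximating $v$ in $L_2$, it is enough to bound $\limsup_n\|P_\rho(vg_n)\|_1$ when $v\in B_{L_2}$ is bounded and depends only on $\xi_1,\ldots,\xi_m$. Let $E$ be the conditional expectation given these coordinates. Write $P_\rho=P'P''$, where $P'$ acts on these coordinates and $P''$ on the others. By compactness, $\|P_\rho(vEg_n)\|_2\to0$. Moreover,
\[\|P_\rho(v(g_n-Eg_n))\|_1\leq\|vP''(g_n-Eg_n)\|_1\leq\|P''(g_n-Eg_n)\|_2\leq\rho\|g_n\|_2,\]
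and $\|g_n\|_2\leq K\|S\|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmEx1}]
The space $\ell_1(\Z,L_1)$ is isometric to $L_1$. Define $f:\ell_2\to\ell_1(\Z,L_1)$ by
\[f(x)=\big(2^{-k/2}(G(2^kx)-1)\big)_{k\in\Z}.\]
By \eqref{EqG}, $\|f(x)-f(y)\|\approx\sum_k2^{-k/2}\min\{1,2^k\|x-y\|\}\approx\|x-y\|^{1/2}$, so $f$ is a strong embedding. Each coordinate of $f$ is weakly sequentially continuous, and the series of their norms converges uniformly on bounded sets. So $f$ is weakly sequentially continuous.

Let $Y$ be the closed linear span of $f(\ell_2)$. Every $(y_k)_k\in Y$ satisfies
\[y_k=2^{j/2}P_{2^{-j}}y_{k+j},\ \ \text{for all}\ \ k\in\Z\ \ \text{and}\ \ j\in\N,\]
since each $f(x)$ does. Let $T=(T_k)_k:\ell_2\to Y$ be bounded and let $(x_n)_n$ be weakly null in $B_{\ell_2}$. Lemma \ref{LemOU}, applied to $T_{k+j}$, gives $\limsup_n\|T_kx_n\|_1\leq K2^{-j/2}\|T\|$ for all $j$. Thus every coordinate of $(Tx_n)_n$ is norm null. If $(Tx_n)_n$ were not norm null, a gliding hump argument would give a subsequence equivalent to the basis of $\ell_1$. This is impossible for a weakly null sequence. Hence $T$ is compact.
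\end{proof}

\subsection{An embedding which does not preserve AUCability.}
The domain will contain bounded trees in which weakly null steps alternate with convex splittings. Such trees rule out an AUC renorming (compare with the convex fragmentability index of \cite{BLP}). The embedding will detect the weakly null steps by means of a quasi-norm, for which convex splittings are harmless.

We begin with weighted versions of the predual of the James tree space, which Girardi proved to be AUC (see \cite{Girardi}). Fix an integer $h\geq2$ and let $N=h^2$. Let $\cT$ be the tree of all initial segments of the words
\[i_10^{n_1}{\diamond}\,i_20^{n_2}{\diamond}\ldots i_h0^{n_h}{\diamond},\ \ \text{where}\ \ 1\leq i_k\leq N\ \ \text{and}\ \ n_k\geq0,\]
ordered by extension. The \emph{level} of a word is its length, and each level is finite. A \emph{hub} is a word which is empty or ends with $\diamond$, and its \emph{generation} is the number of letters $\diamond$ in it. For a hub $s$ of generation less than $h$ and $n\geq0$, we call
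\[r(s,n)=\{si0^n{\diamond}\mid1\leq i\leq N\}\]
a \emph{row}. The rows partition the nonempty hubs, and $\cR$ denotes the set of rows. A \emph{segment} is an order interval $S=[s,t]$ of $\cT$, and we write $y(S)=\sum_{u\in S}y(u)$.

A \emph{weight} is a function $w:\cT\to[0,1]$, with $w(\emptyset)=1$, built as follows. If $s$ is not a hub, both of its immediate successors get the value $w(s)$. If $s$ is a nonmaximal hub, then either one immediate successor gets $w(s)$ and the others get $0$, or all $N$ of them get $w(s)/h$. Weights are nonincreasing along $\cT$, and we put $w(S)=\min_{t\in S}w(t)$. For $y,\phi\in c_{00}(\cT)$, let
\[\|y\|_V=\sup\Big(\sum_jw(S_j)y(S_j)^2\Big)^{1/2}\ \ \text{and}\ \ \|\phi\|_W=\sup_{\|y\|_V\leq1}\langle\phi,y\rangle.\]
The first supremum runs over all weights and all finite families of disjoint segments. Let $W_h$ be the completion of $(c_{00}(\cT),\|\cdot\|_W)$. Restriction to an interval of levels is a contraction for $\|\cdot\|_V$, and hence for $\|\cdot\|_W$.

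For $A\subset\cT$, let $A^+$ consist of the elements of $A$ and all their extensions, and let
\[m_\phi(A)=\sup\{\langle\phi,y\rangle\mid\|y\|_V\leq1,\ \mathrm{supp}(y)\subset A^+\}.\]
We denote by $\|\xi\|_{(h)}$ the largest sum of at most $h$ of the numbers $|\xi_i|$.

\begin{lemma}\label{LemW}
The following holds for all $\phi,\psi\in c_{00}(\cT)$.
\begin{enumerate}[(i)]
\item $\|1_S\|_W\leq1$ for every segment $S$, and $\|\frac1N\sum_{t\in r(s,n)}1_{(s,t]}\|_W\leq h^{-1/2}$ for every row.
\item If $A^+\cap B^+=\emptyset$, then $m_\phi(A)^2+m_\phi(B)^2\leq m_\phi(A\cup B)^2$. If $A$ is contained in a row, then $\|\phi|_A\|_{(h)}\leq m_\phi(A)$.
\item $W_h^*$ is separable.
\item If $\phi$ is supported on levels less than $n$ and $\psi$ on levels greater than $n$, then $\|\phi+\psi\|_W^2\geq\|\phi\|_W^2+\|\psi\|_W^2/17$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Some weight equals $1$ on $S$, so $|y(S)|\leq\|y\|_V$. Some weight equals $1/h$ on the $N$ disjoint segments $(s,t]$, $t\in r(s,n)$. By the Cauchy-Schwarz inequality, $\frac1N\sum_t|y((s,t])|\leq(h/N)^{1/2}\|y\|_V$.

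(ii) No segment meets both $A^+$ and $B^+$. So $\|y+y'\|_V^2\leq\|y\|_V^2+\|y'\|_V^2$ if $y$ and $y'$ are supported in $A^+$ and $B^+$, respectively. The first claim follows by duality. A segment meets a row at most once, and the values of a weight on at most $h$ points of a row add up to at most $1$. So a vector of signs on such points has $\|\cdot\|_V$-norm at most $1$, which gives the second claim.

(iii) There is a weight bounded below by $h^{-h}$. Hence, for disjoint intervals of levels $I_k$, we have $\sum_k\|y|_{I_k}\|_V^2\leq h^h\|y\|_V^2$. By duality, the finite dimensional decomposition of $W_h$ into levels satisfies an upper $\ell_2$-estimate on blocks. So it is shrinking.

(iv) Let $y$ and $y'$ be finitely supported on levels less than $n$ and greater than $n$, respectively. We claim that there is $z$, supported on level $n$, so that
\begin{equation}\label{EqCorr}
\|y+z+y'\|_V^2\leq\|y\|_V^2+17\|y'\|_V^2.
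\end{equation}
Since $\langle\phi+\psi,y+z+y'\rangle=\langle\phi,y\rangle+\langle\psi,y'\rangle$, optimizing over $y$ and $y'$ then gives (iv).

For $t$ of level $n$, let $\eta_t=\max_{u\geq t}|y'([t,u])|$. Any weight can be changed on the levels greater than $n$ so that it becomes constant along one maximizing segment for each $t$. Therefore
\begin{equation}\label{EqEta}
\sum_tw(t)\eta_t^2\leq\|y'\|_V^2,\ \ \text{for every weight}\ w.
\end{equation}
Let $[c_t,t]$ be the shortest segment ending at $t$ with $|y([c_t,t])|\geq2\eta_t$, and let $z(t)=-\eta_t\,\mathrm{sign}\,y([c_t,t])$. If there is no such segment, let $z(t)=0$.

Let $S=[a,u]$ contain $t$. Then $(y+z+y')(S)=y([a,t])+e$, where $e=z(t)+y'([t,u])$ satisfies $|e|\leq2\eta_t$. If $c_t$ is undefined or $a>c_t$, this sum has modulus at most $4\eta_t$. If $a\leq c_t$, our choice of sign gives $e=-\theta y([c_t,t])$ for some $\theta\in[0,1]$. The sum is then a convex combination of $y([a,t])$ and $y([a,c_t))$. In both cases there is a possibly empty segment $S'\subset S$ with
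\[(y+z+y')(S)^2\leq y(S')^2+16\eta_t^2.\]
We have $w(S)\leq w(t)$, and $w(S)\leq w(S')$ if $S'\neq\emptyset$. A segment which misses level $n$ meets at most one of the supports of $y$ and $y'$. Summing over a disjoint family of segments and using \eqref{EqEta}, we obtain \eqref{EqCorr}.
\end{proof}

Next we define the quasi-norm. It is modelled on Ribe's space and on Roberts' needle points (see \cite{Ribe} and \cite{Roberts}). For $(a,\xi)\in\R\times\R^N$, let
\[d(a,\xi)=\inf_{c\in\R^N}\Big\{\Big(\Big|a-\sum_ic_i\Big|+\|\xi-c\|_{(h)}\Big)^{1/2}+\sum_i|c_i/h|^{1/2}\Big\}.\]
The function $d$ is subadditive, $d(\lambda z)=|\lambda|^{1/2}d(z)$, and $d^2$ is equivalent to a norm, with constants depending on $h$. Moreover,
\begin{equation}\label{EqD}
d(a,0)=|a|^{1/2}.
\end{equation}
Indeed, $c=0$ gives one inequality. Given $c$, let $\sigma=\sum_i|c_i/h|^{1/2}$. All but the $h$ largest coordinates satisfy $|c_i|^{1/2}\leq\sigma h^{-1/2}$, so their moduli add up to at most $\sigma^2$. Hence $|a|\leq|a-\sum_ic_i|+\|c\|_{(h)}+\sigma^2$, which gives the other inequality.

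For $\phi\in c_{00}(\cT)$ and $r\in\cR$, we regard $\phi|_r$ as an element of $\R^N$. Let $L(\phi)_r$ be the value of its first coordinate of maximal modulus. This defines a nonlinear map $L:c_{00}(\cT)\to c_{00}(\cR)$ with $L(\lambda\phi)=\lambda L(\phi)$. For $x=(\phi,a)\in c_{00}(\cT)\times c_{00}(\cR)$, let
\begin{align*}
\|x\|&=\inf\Big\{\sum_{j=1}^k\|\phi_j\|_W+\Big\|a-\sum_{j=1}^kL(\phi_j)\Big\|_{\ell_4}\mid k\in\N,\ \phi=\sum_{j=1}^k\phi_j\Big\},\\
q(x)&=\Big(\sum_{r\in\cR}d(a_r,\phi|_r)^8\Big)^{1/4}.
\end{align*}
The first formula defines a seminorm. The function $q$ is homogeneous and $q^{1/2}$ is subadditive, so $q(x+x')\leq2q(x)+2q(x')$. By \eqref{EqD}, $q(0,a)=\|a\|_{\ell_4}$.

\begin{lemma}\label{LemX}
For every $x=(\phi,a)$, we have
\[\max\{\|\phi\|_W,q(x)/18\}\leq\|x\|\leq19\|\phi\|_W+2q(x).\]
\end{lemma}

\begin{proof}
The main point is the estimate
\begin{equation}\label{EqQ}
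q\Big(\sum_j\phi_j,\sum_jL(\phi_j)\Big)\leq9\sum_j\|\phi_j\|_W.
\end{equation}
To prove it, assume that $\sum_j\|\phi_j\|_W=1$. Put $\phi=\sum_j\phi_j$, $a'=\sum_jL(\phi_j)$ and $m=\sum_jm_{\phi_j}$. By Lemma \ref{LemW}(ii) and Minkowski's inequality, $m(A)^2+m(B)^2\leq m(A\cup B)^2$ whenever $A^+\cap B^+=\emptyset$.

In each row $r$, pick $t_r$ maximizing $m(\{t\})$. Let $\mu_r=m(\{t_r\})$ and $\lambda_r=m(r\setminus\{t_r\})$. Then
\[\lambda_r^4+\sum_{t\in r}m(\{t\})^4\leq\lambda_r^4+\mu_r^4+\mu_r^2\lambda_r^2\leq(\lambda_r^2+\mu_r^2)^2\leq m(r)^4.\]
The sets $r(s,n)^+$, $n\geq0$, are disjoint subsets of $\{s\}^+$, so $\sum_nm(r(s,n))^4\leq m(\{s\})^4$. Let $M_k$ be the sum of $m(\{s\})^4$ over the hubs of generation $k$. Then $M_0=1$, and the sum of $\lambda_r^4$ over the rows of generation $k+1$ is at most $M_k-M_{k+1}$. Hence
\[\sum_r\lambda_r^4\leq1\ \ \text{and}\ \ \sum_r\mu_r^4\leq M_1+\ldots+M_h\leq h.\]
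By the definition of $L$, we have $|L(\phi_j)_r-\phi_j(t_r)|\leq2\max_{t\in r\setminus\{t_r\}}|\phi_j(t)|$. So Lemma \ref{LemW}(ii) gives
\[|a'_r-\phi(t_r)|\leq2\lambda_r,\ \ \|\phi|_{r\setminus\{t_r\}}\|_{(h)}\leq\lambda_r\ \ \text{and}\ \ |\phi(t_r)|\leq\mu_r.\]
Taking $c=\phi(t_r)1_{\{t_r\}}$ in the definition of $d$, we get $d(a_r',\phi|_r)\leq(3\lambda_r)^{1/2}+(\mu_r/h)^{1/2}$. Taking $\ell_8$-norms, $q(\phi,a')^{1/2}\leq\sqrt3+1<3$. This proves \eqref{EqQ}.

For any $a$ and any decomposition $\phi=\sum_j\phi_j$, it follows that
\[q(\phi,a)\leq18\sum_j\|\phi_j\|_W+2\Big\|a-\sum_jL(\phi_j)\Big\|_{\ell_4}.\]
So $q(x)\leq18\|x\|$, and clearly $\|\phi\|_W\leq\|x\|$. Finally,
\[\|x\|\leq\|\phi\|_W+q(0,a-L(\phi))\leq\|\phi\|_W+2q(x)+2q(\phi,L(\phi)),\]
and \eqref{EqQ} gives the upper bound.
\end{proof}

In particular, $\|\cdot\|$ is a norm. Let $X_h$ be the completion of $c_{00}(\cT)\times c_{00}(\cR)$. The closure of $\{0\}\times c_{00}(\cR)$ is isomorphic to $\ell_4$, and the quotient by it is $W_h$. So $X_h^*$ is separable.

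The last ingredient is a form of Assouad's embedding (see \cite{Assouad}) with constants independent of the dimension.

\begin{lemma}\label{LemAssouad}
There are $M\in\N$ and a map $J:\R^{N+1}\to\ell_{16}(\Z,\ell_\infty^M)$, with $J(0)=0$, so that $\|J(z)-J(z')\|\approx d(z-z')^{1/2}$.
\end{lemma}

\begin{proof}
All distances in $\R^{N+1}$ refer to the metric $d(z-z')$. Pick a full rank lattice $\Lambda$ with $d\geq4$ on $\Lambda\setminus\{0\}$. Pick $z_1,\ldots,z_M$ so that $\bigcup_i(z_i+\Lambda)$ is $1/8$-dense, and let
\[J_0(z)=\big(\min\{1,\mathrm{dist}(z,z_i+\Lambda)\}\big)_{i=1}^M.\]
Then $\|J_0(z)-J_0(z')\|_\infty\leq\min\{1,d(z-z')\}$. If $d(z-z')\in[1/2,1]$ and $\mathrm{dist}(z,z_i+\Lambda)\leq1/8$, then $\mathrm{dist}(z',z_i+\Lambda)\geq3/8$, and so $\|J_0(z)-J_0(z')\|_\infty\geq1/4$. Define
\[J(z)=\big(2^{k/2}(J_0(4^{-k}z)-J_0(0))\big)_{k\in\Z}.\]
Let $\tau=d(z-z')>0$. The $k$-th coordinate of $J(z)-J(z')$ has norm at most $2^{k/2}\min\{1,2^{-k}\tau\}$, and the sum of these bounds is $\approx\tau^{1/2}$. If $2^{-k}\tau\in[1/2,1]$, this coordinate has norm at least $\tau^{1/2}/4$.
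\end{proof}

\begin{proof}[Proof of Theorem \ref{ThmEx2}]
Let $X=(\oplus_{h\geq2}X_h)_{\ell_4}$ and $W=(\oplus_{h\geq2}W_h)_{\ell_4}$. Then $X^*$ is separable.

We first build the embedding. For a finitely supported $x=(\phi^h,a^h)_h\in X$, let
\[Qx=(\phi^h)_h,\ \ F(x)=\big(J(a^h_r,\phi^h|_r)\big)_{h,r}\ \ \text{and}\ \ q(x)=\Big(\sum_hq(\phi^h,a^h)^4\Big)^{1/4},\]
where $J$ and $q$ are the ones defined for the corresponding $h$. We regard $F(x)$ as an element of the $\ell_{16}$-sum $Z$ of the target spaces of Lemma \ref{LemAssouad}. So $Z$ is an $\ell_{16}$-sum of finite dimensional spaces. Let $Y=W\oplus_{16}Z$ and $f=(Q,F)$. By Lemmas \ref{LemX} and \ref{LemAssouad},
\begin{align*}
\|x-x'\|&\approx\|Q(x-x')\|+q(x-x'),\\
\|f(x)-f(x')\|&\approx\|Q(x-x')\|+q(x-x')^{1/4}.
\end{align*}
Hence $f$ extends by continuity to a strong embedding $X\to Y$. The operator $Q$ is bounded and linear. The map $F$ is bounded on bounded sets, and each of its finite dimensional coordinates is a continuous function of finitely many bounded linear functionals. So $f$ is weakly sequentially continuous.

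Next we check that $Y$ is $16$-AUC. Say that a space has $(\dagger_p)$ if, for each $y$ in some dense linear subspace, there is a finite codimensional subspace $E$ so that $\|y+u\|^p\geq\|y\|^p+\|u/5\|^p$ for all $u\in E$. This property passes to $\ell_p$-sums, and it implies $(\dagger_{p'})$ for $p'\geq p$. By Lemma \ref{LemW}(iv), each $W_h$ has $(\dagger_2)$. So $W$ has $(\dagger_4)$ and $Y$ has $(\dagger_{16})$. Therefore $\od_Y(t)\geq(1+(t/5)^{16})^{1/16}-1$.

At last, suppose that $|\cdot|$ is an AUC norm on $X$ with $|x|\leq\|x\|\leq D|x|$. Let $\theta>0$ be the value of its modulus at $1/(18D)$. Fix $h$ and, for each hub $s$, let
\[p_s=\big(1_{[\emptyset,s]},L(1_{[\emptyset,s]})\big)\in X_h.\]
By Lemma \ref{LemW}(i), $|p_s|\leq1$. Let $s$ have generation less than $h$. Denoting the unit vectors of $c_{00}(\cR)$ by $e_r$, put
\[u_n=(0,e_{r(s,n)})\ \ \text{and}\ \ \psi_n=\frac1N\sum_{t\in r(s,n)}1_{(s,t]}.\]
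Since $L(1_{[\emptyset,t]})=L(1_{[\emptyset,s]})+e_{r(s,n)}$ for all $t\in r(s,n)$, we have
\begin{equation}\label{EqSplit}
\frac1N\sum_{t\in r(s,n)}p_t=p_s+u_n+(\psi_n,0).
\end{equation}
As $L(\psi_n)=e_{r(s,n)}/N$, Lemma \ref{LemW}(i) gives $\|(\psi_n,0)\|\leq h^{-1/2}+1/N\leq2h^{-1/2}$. The sequence $(u_n)_n$ is equivalent to the basis of $\ell_4$, so it is weakly null, and $|u_n|\geq1/(18D)$. By \eqref{EqAUC}, $\liminf_n|p_s+u_n|\geq|p_s|+\theta$. So, by \eqref{EqSplit} and convexity, some hub $t$ of the next generation satisfies
\[|p_t|\geq|p_s|+\theta-3h^{-1/2}.\]
Starting at the empty word and repeating this $h$ times, we get $h(\theta-3h^{-1/2})\leq1$. This is false for large $h$, so $X$ is not AUCable.
\end{proof}

\section{Problems.}

The embedding in Theorem \ref{ThmEx1} is H\"older but not Lipschitz, and its proof depends on the exponent being less than $1$.

\begin{problem}
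Does the conclusion of Theorem \ref{ThmLin} hold for every $Y$ if the admissible map is Lipschitz?
\end{problem}

We made no attempt to optimize the exponent in Theorem \ref{ThmEx2}.

\begin{problem}
Is there, for each $p>1$, a space with separable dual which is not AUCable and has an admissible map into a $p$-AUC space?
\end{problem}

\begin{thebibliography}{99}

\bibitem{Assouad} P. Assouad, \emph{Plongements lipschitziens dans $\R^n$}, Bull. Soc. Math. France 111 (1983), 429--448.

\bibitem{BLP} E. Basset, G. Lancien and A. Proch\'azka, \emph{On metric characterizations of tree and fragmentability indices of Banach spaces}, arXiv:2605.28311.

\bibitem{BaudierLancien} F. P. Baudier and G. Lancien, \emph{Asymptotic and nonlinear geometries of Banach spaces and their interactions}, arXiv:2512.00817.

\bibitem{Braga1} B. M. Braga, \emph{Nonlinear weakly sequentially continuous embeddings between Banach spaces}, arXiv:1710.07852.

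\bibitem{Braga2} B. M. Braga, \emph{On asymptotically uniformly smoothness and nonlinear geometry of Banach spaces}, arXiv:1808.03254.

\bibitem{FigielJohnson} T. Figiel and W. B. Johnson, \emph{A uniformly convex Banach space which contains no $\ell_p$}, Compositio Math. 29 (1974), 179--190.

\bibitem{Girardi} M. Girardi, \emph{The dual of the James tree space is asymptotically uniformly convex}, Studia Math. 147 (2001), 119--130.

\bibitem{GK} G. Godefroy and N. J. Kalton, \emph{Lipschitz-free Banach spaces}, Studia Math. 159 (2003), 121--141.

\bibitem{GKL} G. Godefroy, N. J. Kalton and G. Lancien, \emph{Szlenk indices and uniform homeomorphisms}, Trans. Amer. Math. Soc. 353 (2001), 3895--3918.

\bibitem{JKS} S. Jackson, C. Krause and B. Sari, \emph{On coarse geometry of separable dual Banach spaces}, arXiv:2501.01561.

\bibitem{JLPS} W. B. Johnson, J. Lindenstrauss, D. Preiss and G. Schechtman, \emph{Almost Fr\'echet differentiability of Lipschitz mappings between infinite-dimensional Banach spaces}, Proc. London Math. Soc. 84 (2002), 711--746.

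\bibitem{Kalton} N. J. Kalton, \emph{Uniform homeomorphisms of Banach spaces and asymptotic structure}, Trans. Amer. Math. Soc. 365 (2013), 1051--1079.

\bibitem{Maurey} B. Maurey, \emph{Th\'eor\`emes de factorisation pour les op\'erateurs lin\'eaires \`a valeurs dans les espaces $L^p$}, Ast\'erisque 11 (1974).

\bibitem{Ribe} M. Ribe, \emph{Examples for the nonlocally convex three space problem}, Proc. Amer. Math. Soc. 73 (1979), 351--355.

\bibitem{Roberts} J. W. Roberts, \emph{A compact convex set with no extreme points}, Studia Math. 60 (1977), 255--266.

\bibitem{Sari} B. Sari, \emph{A coarse-Lipschitz embedding of $c_0$ into a separable dual Banach space}, arXiv:2608.04117.

\end{thebibliography}

\end{document}
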